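# A short proof of Mœglin's theorem on Arthur packets with discrete diagonal restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mœglin attached virtual representations $\pi(\psi,\epsilon)$ of $p$-adic classical groups to Arthur parameters with discrete diagonal restriction. She proved that they are multiplicity-free representations, described by socles. We give a short proof of this theorem in its original generality. We solve the defining recursion by a signed sum over partial matchings, and prove that each of its natural summands is irreducible. A single exchange lemma replaces the case analysis of the original proof.

## 1. Introduction

### 1.1. The theorem

We consider symplectic, odd special orthogonal and full even orthogonal groups over a $p$-adic field. They need not be quasi-split. For a self-dual cuspidal representation $\rho$ of a general linear group, let $\Lambda_\rho$ be the set of $x\in\frac12\mathbb Z_{\ge0}$ for which $\rho\otimes S_{2x+1}$ has the type of the dual group. It is $\mathbb Z_{\ge 0}$ or $\frac12+\mathbb Z_{\ge0}$.

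A parameter $\psi$ with discrete diagonal restriction is a finite set of *blocks* $(\rho,A,B,\zeta)$. Here $B\le A$ lie in $\Lambda_\rho$, $\zeta=\pm$, and the intervals $[B,A]$ with the same $\rho$ are disjoint. The block stands for $\rho\otimes S_a\otimes S_b$, where $A=\frac{a+b}2-1$ and $\zeta B=\frac{a-b}2$. A character $\epsilon$ assigns a sign to each block.

If $A=B$ in every block, $\psi$ is *elementary*, and $\pi(\psi,\epsilon)$ is the irreducible representation constructed in [M2]. Otherwise choose a block with $n=A-B+1\ge2$ and sign $\epsilon_0$. Write $\pi([B,A]^{\epsilon_0})$ for $\pi(\psi,\epsilon)$, suppressing $\rho$, $\zeta$ and the other blocks. Mœglin's definition [M3, §2] is

$$
\begin{aligned}
\pi([B,A]^{\epsilon_0})={}&\sum_{B<C\le A}(-1)^{A-C}\,\delta_{B,C}\rtimes J_{\zeta(B+2),\dots,\zeta C}\,\pi([B+2,A]^{\epsilon_0})\\
&+\sum_{\eta=\pm}(-1)^{\lfloor n/2\rfloor}\eta^{n}\epsilon_0^{\,n-1}\,\pi(\{B\}^{\eta\epsilon_0},[B+1,A]^{\eta}).
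\end{aligned}\tag{1}
$$

Here $\delta_{x,y}=\langle\zeta x,\dots,-\zeta y\rangle$ is a segment representation, and $J$ is a partial Jacquet module, absent when $C=B+1$ (see §2). An empty block is omitted if its sign is $+$, and makes the term zero if its sign is $-$.

**Theorem A** (Mœglin [M3, §§4.1–4.3]). *The element $\pi(\psi,\epsilon)$ is a sum of distinct irreducible representations, and different $\epsilon$ have no constituent in common. For every block with $A>B$,*

$$
\pi([B,A]^{\epsilon_0})=\operatorname{soc}\bigl(\delta_{B,A}\rtimes\pi([B+1,A-1]^{\epsilon_0})\bigr)\ \oplus\ \bigoplus_{\eta}\pi\bigl(\{B\}^{\eta},\{B+1\}^{-\eta},\dots,\{A\}^{(-1)^{n-1}\eta}\bigr),
$$

*where $\eta$ runs over the signs for which these $n$ alternating signs have product $\epsilon_0$.*

As in [M3], we assume that the underlying cuspidal representations exist and have the reducibility points predicted by their parameters. This is the hypothesis under which [M1, MT, M2] construct the elementary representations. We use some groups of larger rank, but only over the same cuspidal representations, so no further hypothesis is needed.

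### 1.2. Previous work

The only proof of Theorem A in this generality that I know is Mœglin's [M3, §§3–5]. It reduces in several stages to one non-elementary block, lists the possible shapes of the Jacquet modules of a constituent, and eliminates the unwanted shapes by multiplicity computations. Xu's account [X] and Atobe's reformulation [A1] take the theorem as an input. Chen's recent metaplectic version [C] repeats Mœglin's argument, which he describes as lengthy and technical.

Some special cases have other treatments. Muić [Mu] covers $A=B+1$ when $\zeta=+$ and the remaining blocks define a discrete series. For split $\mathrm{SO}(2m+1)$ and $\mathrm{Sp}(2m)$, Atobe [A2] proved a determinantal formula for ladder representations, which covers one block for each $\rho$. Renard [R] showed that its coefficients are $\pm1$.

### 1.3. What is new

We prove a closed formula for every member of the packet, from which Theorem A follows at once.

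A *frame* is a finite family of blocks $(\rho,X,\zeta)$, where $X\subset\Lambda_\rho$ is a finite set of *positions* and $\zeta$ is their *orientation*. Sets with the same $\rho$ must have disjoint convex hulls. A parameter $\psi$ is a frame of intervals.

A *clan* $\gamma$ consists, in each block, of some disjoint pairs $\{x<y\}$ and a sign at each unpaired position. The unpaired positions, with their orientations and signs, define an elementary representation $\sigma(\gamma)$. Put

$$I(\gamma)=\Bigl(\prod_{\text{pairs }\{x<y\}}\delta_{x,y}\Bigr)\rtimes\sigma(\gamma).$$

In a block $X=\{x_1<\dots<x_n\}$, let $\eta_1,\eta_2,\dots$ be the signs of $\gamma$ from left to right. The *signature* of $\gamma$ in this block is

$$d=\eta_1-\eta_2+\eta_3-\cdots\in\{-n,-n+2,\dots,n\}.$$

Put $p=(n+d)/2$ and $q=(n-d)/2$. Let $e(\gamma)$ be the product over the blocks of $(-1)^{c+\sum(j-i)}$. Here the sum runs over the pairs $\{x_i<x_j\}$, and $c$ is the number of crossings between pairs. Given a signature for each block, define

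$$\Theta=\Bigl(\prod_{\text{blocks}}(-1)^{pq}\Bigr)\sum_\gamma e(\gamma)\,I(\gamma),\tag{2}$$

summed over the clans with these signatures.

**Theorem B.** *For a frame of intervals, the elements $\Theta$ are pairwise distinct irreducible representations. The element $\pi(\psi,\epsilon)$ is the sum of those with $(-1)^{\lfloor d/2\rfloor}=\epsilon$ in every block.*

The new step is Lemma 5, which removes pairs from a clan while keeping a given subquotient of $I(\gamma)$. It works uniformly for any number of blocks, both orientations, and integral or half-integral positions. We use no result of [M3] and no endoscopy. The inputs are standard facts on Jacquet modules and intertwining operators, and the theory of the elementary representations from which (1) starts.

Formula (2) is modelled on Zuckerman's character formula for $U(p,q)$, as used by Adams and Johnson [AJ], and on the clans of Matsuki and Ōshima [MO]. The use of the two Jacquet identities in Proposition 4 is Mœglin's idea. A sign-reversing involution like the one in its proof appears in [A2].

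## 2. Notation and known facts

Equalities and inequalities are in the Grothendieck group of representations of finite length. A *constituent* of a virtual representation is an irreducible representation with non-zero multiplicity in it.

A *letter* is a representation $\rho|\cdot|^z$ with $|z|\in\Lambda_\rho$. Letters with the same $\rho$ form a *line*, and we write just $z$ when the line is clear. Define $J_z\pi$ by requiring $\rho|\cdot|^z\otimes J_z\pi$ to be the $\rho|\cdot|^z$-isotypic part of the appropriate semisimplified Jacquet module of $\pi$.

For $w=(z_1,\dots,z_k)$ put $J_w=J_{z_k}\circ\dots\circ J_{z_1}$. We call $w$ a *word of* $\pi$ if $J_w\pi\neq0$. It is *$y$-bounded* if its letters lie on the line under consideration and satisfy $|z_i|\le y$.

A *segment* is a sequence $w=(a,\dots,b)$ with constant step $1$ or $-1$. The unique irreducible subrepresentation of $a\times\dots\times b$ is denoted $\langle w\rangle$. Suffixes are always non-empty.

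We use the following standard facts [Z, T1, Ba, MT].

* **(J1)** $J_z$ and $J_{z'}$ commute unless $z,z'$ lie on the same line and differ by $1$.
* **(J2)** $J_z(\langle a,\dots,b\rangle\rtimes\pi)$ is the sum of $\langle a,\dots,b\rangle\rtimes J_z\pi$, the term with $a$ deleted if $z=a$, and the term with $b$ deleted if $z=-b$. Thus a word of $\langle a,\dots,b\rangle\rtimes\pi$ is a shuffle of a prefix of $(a,\dots,b)$, a prefix of $(-b,\dots,-a)$, and a word of $\pi$. Also $\tau\rtimes\pi=\tau^\vee\rtimes\pi$.
* **(J3)** If $\pi$ is irreducible and $w$ is a word of $\pi$, then $\pi\hookrightarrow z_1\times\dots\times z_k\rtimes\pi'$ for some irreducible $\pi'$. Any such embedding implies $\pi'\le J_w\pi$.
* **(J4)** For a segment $w$, we have $z\times\langle w\rangle\cong\langle w\rangle\times z$ if $z$ occurs in $w$ or lies on another line.

An elementary representation $\sigma$ is given by positions $x$, each with an orientation $\zeta(x)$ and a sign. It is irreducible, and different signs give different representations. Its cuspidal support does not depend on the orientations. If these are all $+$, it is a discrete series with Jordan blocks $(\rho,2x+1)$.

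We need three further properties. The Appendix deduces them from the published statements.

* **(E1)** For $y>0$, a $y$-bounded word of $\sigma$ contains at most one letter $\pm y$. If it contains one, then $y$ is a position and the letter is $\zeta(y)y$.
* **(E2)** If $x\ge1$ is a position and $x-1$ is not, then $J_{\zeta(x)x}\sigma$ is the elementary representation obtained by moving $x$ to $x-1$.
* **(E3)** Let $x-1$ and $x$ be positions with the same orientation $\zeta$. If their signs differ, then $J_{\zeta x}\sigma=0$. Let $\sigma_\pm$ be obtained by giving both the sign $\pm$, and $\sigma_0$ by deleting both. Then
$$J_{\zeta x}\sigma_\pm\ne0,\qquad J_{\zeta x}(\sigma_++\sigma_-)=\delta_{x-1,x-1}\rtimes\sigma_0 .$$

These facts are symmetric under changing the signs of all letters and orientations on a line. **When working with one block, we therefore write the formulas for $\zeta=+$.**

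## 3. Two general lemmas

The first lemma is a standard property of derivatives; compare [AM].

Let $w=(a,\dots,b)$ be a segment not containing $-b$. Call a representation $V$ *$w$-regular* if no proper suffix of $w$ is a word of $V$, and no suffix of $w$ is a word of $J_wV$. This property passes to subquotients. For a single letter $z\ne0$ it means $J_{z,z}V=0$.

**Lemma 1.** *Let $\pi$ be irreducible and $w$-regular, with $J_w\pi\ne0$. Then $J_w\pi$ is irreducible and $\pi=\operatorname{soc}(\langle w\rangle\rtimes J_w\pi)$. Consequently, if $V$ is an integral combination of $w$-regular representations, the multiplicity of $\pi$ in $V$ equals that of $J_w\pi$ in $J_wV$.*

*Proof.* By (J3), $\pi\hookrightarrow\tau\rtimes\pi'$ with $\tau\le a\times\dots\times b$ and $\pi'\le J_w\pi$ irreducible. By [Z, §2], $\tau$ corresponds to an orientation of the path $a,\dots,b$, and embeds in the product of these letters in every compatible order. If $\tau\ne\langle w\rangle$, cutting at the last reversed edge gives a compatible order that begins with a proper suffix of $w$. Regularity excludes this, so $\tau=\langle w\rangle$.

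Since $-b$ does not occur in $w$, and no suffix of $w$ is a word of $\pi'$, (J2) gives $J_w(\langle w\rangle\rtimes\pi')=\pi'$. Every irreducible subrepresentation contributes a copy of $\pi'$. So $\pi$ is the whole socle and $J_w\pi=\pi'$. The last assertion follows because $J_w\pi$ determines $\pi$. ∎

The second lemma is the usual rank-one reducibility argument, applied to a representation that need not be unitary.

**Lemma 2.** *Let $0<y\in\Lambda_\rho$, let $w$ be $(y,\dots,-y)$ or its reverse, and put $\delta=\langle w\rangle$. Let $\pi$ be irreducible, with the cuspidal support of a discrete series $\sigma$ that does not have the position $y$. Suppose that no suffix of $w$ is a word of $\pi$. Then $J_wZ=\pi$ for every irreducible $Z\le\delta\rtimes\pi$.*

*Proof.* Put $V=\delta\rtimes\pi$. By (J2), $J_wV=2\pi$. In the Bruhat filtration of the Jacquet module of $V$, the closed cell and the open cell each contribute one copy of $\delta\otimes\pi$. Hence the other cells contribute none.

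Let $M(s):\delta|\cdot|^s\rtimes\pi\to\delta|\cdot|^{-s}\rtimes\pi$ be the standard intertwining operator, and write $M(-s)M(s)=j(s)$. We use two standard facts about this scalar function, the inverse of the Plancherel measure ([W, §§IV–V], [S]; for even orthogonal groups, restrict to the identity component).

* By the product formula, its order at $0$ depends only on the cuspidal supports of $\delta$ and $\pi$.
* By Harish-Chandra's criterion, it is finite and non-zero at $0$ when the inducing data are discrete series and the induced representation is reducible.

The representation $\langle y,\dots,-y\rangle\rtimes\sigma$ is reducible, by the definition of Jordan blocks. Hence $j(0)\ne0,\infty$.

For $f$ supported in the open cell, $(M(s)f)(1)$ is an integral over a compact set. It is entire in $s$, and non-zero at $s=0$ for a suitable $f$.

Suppose that $M(s)$ has a pole at $0$, with leading coefficient $N\neq 0$. Then $N^2=0$, since $j(0)$ is finite. The map $f\mapsto(Nf)(1)$ to $\delta\otimes\pi$ kills the open cell. It therefore factors through the closed cell and is a multiple of $f\mapsto f(1)$. So $N$ is a scalar, which is impossible.

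Thus $M(0)$ is defined and $M(0)^2=j(0)\ne0$. It is not a scalar, because $(M(0)f)(1)\ne0=f(1)$ for a suitable $f$ as above. Its two eigenspaces give $V=Z_1\oplus Z_2$.

By Frobenius reciprocity and second adjointness, every non-zero subrepresentation or quotient $U$ of $V$ has $J_wU\ge\pi$. Since $J_wV=2\pi$, each $Z_i$ is irreducible and $J_wZ_i=\pi$. ∎

## 4. Computations with clans

**Lemma 3.** *Let $\gamma$ be a clan and $I=I(\gamma)$.*

(a) *$J_{z,z}I=0$ for $z\ne0$. If $x\ge1$ is a position and $x-1$ is not, then $J_{\zeta(x)x}I$ is obtained by moving $x$ to $x-1$ in $\gamma$.*

(b) *Let $y>0$, and suppose that no pair $\{a<b\}$ on the line has $a\le y\le b$. Then (E1) holds for $I$ and $y$. If moreover $y$ is not a position of orientation $-$, then for $0\le x<y$ and $|z|\le y$,*

$$J_{z,\dots,-y}(\delta_{x,y}\rtimes I)=\begin{cases}0&z<x,\\ I&z=x,\\ J_{z,\dots,x+1}I&z>x.\end{cases}\tag{3}$$

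(c) *$I$ has the cuspidal support of a discrete series with the same positions as $\gamma$.*

*Proof.* Part (a) follows from (J2), (E1) and (E2), since each position belongs to exactly one factor of $I$.

In (b), a pair above $y$ contributes nothing to a $y$-bounded word, and a pair below $y$ contributes no letter $\pm y$. This proves the first assertion. In (3), the letter $-y$ can then come neither from $I$ nor from a prefix of $(y,\dots,-x)$. So the whole segment $(x,\dots,-y)$ is used.

For (c), we may take all orientations $+$ and add one pair at a time. Let $\sigma$ be a discrete series without the positions $x<y$. Add two large positions $N,N+1$ with equal signs. By (E3), the result has the cuspidal support of $\delta_{N,N+1}\rtimes\sigma$.

Now lower its positions by (E2) until they are those of $\sigma$ together with $x,y$. The letter $z$ is removed once each time the number of positions $\ge z$ drops. So the letters removed are $x+1,\dots,N$ and $y+1,\dots,N+1$. This leaves the cuspidal support of $\delta_{x,y}\rtimes\sigma$. ∎

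**Raising.** Let $\gamma^+$ be obtained from $\gamma$ by adding $1$ to all positions $\ge y$ on a line. Let $v$ list the letters $\zeta(s)(s+1)$, for these positions $s$ in increasing order. Lemma 3(a) gives

$$J_vI(\gamma^+)=I(\gamma).\tag{4}$$

By Lemma 1, applied one letter at a time, $J_v$ sends each irreducible subquotient of $I(\gamma^+)$ to an irreducible representation or to zero.

For a block $[B,A]$ with $A>B$, put $K=J_{B,\dots,-A}$. Call a block *active* if $|d|<n$. In an inactive block, a clan has no pairs and its signs alternate.

**Proposition 4.** *Consider a frame of intervals and a block $[B,A]$ with $A>B$.*

(i) *$J_x\Theta=0$ for $B<x\le A$.*

(ii) *Every $I(\gamma)$ is $(B,\dots,-A)$-regular. If the block is inactive, then $K\Theta=0$. If it is active, then $K\Theta$ is the element (2) with $[B,A]$ replaced by $[B+1,A-1]$ and the same signatures.*

(iii) *$\pi(\psi,\epsilon)$ is the sum of the $\Theta$ with $(-1)^{\lfloor d/2\rfloor}=\epsilon$ in every block. In particular, (1) does not depend on the block chosen.*

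*Proof.* We use one rule throughout: deleting a pair $\{x_i,x_j\}$ and its two positions multiplies $e(\gamma)$ by $(-1)^{j-i}$. Indeed, the length of another pair changes parity exactly when that pair crosses the deleted one.

(i) First take the clans in which $x-1$ and $x$ are both unpaired. By (E3), $J_x$ kills those with opposite signs there. The two with equal signs together have the same image as the clan in which $\{x-1,x\}$ is a pair. That clan has the same signature and the opposite $e$, so these terms cancel.

On the remaining clans, transpose $x-1$ and $x$, moving a sign with its position. This preserves the signature and changes $e$. It preserves $J_xI(\gamma)$ by (J2) and (E2). So these terms cancel too.

(ii) Apply Lemma 3(b) with $y=A$, after deleting the pair containing $A$ if there is one. This gives regularity. It also shows that $K$ deletes the pair $\{B,A\}$ if it is present, and kills $I(\gamma)$ otherwise. The signs agree because $pq+n-1\equiv(p-1)(q-1)\pmod 2$.

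(iii) The product $\epsilon_0$ of the signs of a clan in a block is $(-1)^{\lfloor d/2\rfloor}$. To see this, delete equal neighbouring signs until the signs alternate. Since $\lfloor n/2\rfloor=\lfloor d/2\rfloor+q$, we get

$$(-1)^{pq}=\kappa(n,\epsilon_0):=\begin{cases}1&n\text{ odd},\\(-1)^{n/2}\epsilon_0&n\text{ even}.\end{cases}$$

Let $\Pi$ be the sum of the $\Theta$ in (iii), defined in the same way for any frame. Then $\Pi=(\prod\kappa)\sum e(\gamma)I(\gamma)$, summed over the clans whose signs have product $\epsilon$ in each block. It equals $\pi(\psi,\epsilon)$ for elementary $\psi$. It remains to check that $\Pi$ satisfies (1).

The clans in which $B$ is paired with $C$ contribute $\delta_{B,C}\rtimes\Pi(([B,A]\setminus\{B,C\})^{\epsilon_0})$, with coefficient

$$(-1)^{C-B}\kappa(n,\epsilon_0)\kappa(n-2,\epsilon_0)=(-1)^{A-C}.$$

By Lemma 3(a), this last $\Pi$ is $J_{B+2,\dots,C}\,\Pi([B+2,A]^{\epsilon_0})$.

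The clans in which $B$ is unpaired with sign $\eta\epsilon_0$ contribute $\Pi(\{B\}^{\eta\epsilon_0},[B+1,A]^\eta)$, with coefficient

$$\kappa(n,\epsilon_0)\kappa(n-1,\eta)=(-1)^{\lfloor n/2\rfloor}\eta^n\epsilon_0^{\,n-1}.$$

This is (1). ∎

## 5. The exchange lemma

**Lemma 5.** *Let $\pi\le I(\gamma)$ be irreducible, and let $y$ be the largest paired position of $\gamma$ in some block. Suppose that no suffix of $(y,\dots,-y)$ is a word of $\pi$. Then $\pi\le I(\gamma')$ for a clan $\gamma'$ with the same frame and signatures, which agrees with $\gamma$ in the other blocks and has no paired position $\ge y$ in this block.*

*Proof.* Let $x$ be the partner of $y$. Raise the positions $\ge y$. By (4) there is an irreducible $\pi^+$ with

$$\pi^+\le I(\gamma^+)=\delta_{x,y+1}\rtimes I_0,\qquad J_v\pi^+=\pi.$$

Here $I_0$ belongs to a clan without the positions $x$, $y$, $y+1$.

The word $v$ begins with $y+1$, so $J_{y+1}\pi^+\ne0$. All letters of $v$ have absolute value $>y$. By (J3) and (J2), every $y$-bounded word of $\pi^+$ is therefore a word of $\pi$. Together with Lemma 3(c), this shows that Lemma 2 applies to $\pi^+$ and $y$.

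Since $J_{y+1}(\delta_{y,y}\rtimes\pi^+)\ne0$, we can thus choose an irreducible $Z\le\delta_{y,y}\rtimes\pi^+$ with

$$J_{y+1}Z\ne0,\qquad J_{y,\dots,-y}Z=\pi^+ .$$

Let $I_\pm$ be obtained from $I_0$ by inserting in our block the unpaired positions $y,y+1$, both with sign $\pm$. This preserves the signature. By (J2) and (E3), the two representations

$$\delta_{y,y}\times\delta_{x,y+1}\rtimes I_0\qquad\text{and}\qquad\delta_{x,y}\rtimes(I_++I_-)$$

have the same image under $J_{y+1}$. This image is $\delta_{y,y}\times\delta_{x,y}\rtimes I_0$, and it is killed by $J_{y+1}$. The first representation contains $Z$, so by Lemma 1 the second does too. Applying $J_{y,\dots,-y}$ and using (3), we obtain

$$\pi^+\le J_{y,\dots,x+1}(I_++I_-).\tag{5}$$

Expand the right side one letter at a time. In the intermediate products $\prod\delta_{a,b}\rtimes\sigma$, allow $a=b$ and allow different factors to share a position. By (J2) and (E1)–(E3), each non-zero term produced by $J_z$, for $x<z\le y$, is bounded by the result of one of three moves:

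* an endpoint $z$ of a pair moves to $z-1$;
* an unpaired position $z$ moves to $z-1$;
* unpaired positions $z-1,z$ with equal signs are replaced by the factor $\delta_{z-1,z-1}$.

Each move replaces one copy of $z$ by $z-1$. It preserves the signature and the other blocks, and creates no paired position $\ge y$.

After all the moves, the net effect on the positions is to replace $y$ by $x$. They are then distinct again, and are those of $\gamma^+$. So (5) gives $\pi^+\le I(\gamma'^+)$ for a clan $\gamma'$ as required. Now apply $J_v$. ∎

## 6. Proof of the theorems

### Irreducibility

We prove that $\Theta$ is irreducible by induction on $\sum_{\text{blocks}}(n-|d|)$, for all frames of intervals at once. If no block is active, there is only one clan and $\Theta$ is elementary.

Suppose that some block is active. Raise all positions on all lines by $1$, obtaining $\widehat\Theta$. By (4), $J_v\widehat\Theta=\Theta$, where $v$ is the concatenation of the words for the different lines. In Steps 1 and 2, blocks and clans refer to the raised frame.

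**Step 1: a distinguished constituent.** Let $i$ be an active block, with operator $K_i$. By Proposition 4(ii) and induction, $K_i\widehat\Theta$ is irreducible. By Lemma 1, exactly one constituent $L_i$ of $\widehat\Theta$ has $K_iL_i\ne0$, and its multiplicity is $1$.

These constituents coincide. Let $i\neq j$ be active, with $i$ below $j$ or on another line. Then $K_iK_jL_j=K_iK_j\widehat\Theta\ne0$ by induction. By Lemma 1 and (J3),

$$L_j\hookrightarrow\delta_{B_j,A_j}\times z_1\times\dots\times z_k\rtimes\pi',$$

where $(z_1,\dots,z_k)$ is the word defining $K_i$. By (J4) these letters commute with $\delta_{B_j,A_j}$. Hence $K_iL_j\ne0$ and $L_j=L_i$. Call this constituent $L$.

**Step 2: $J_v$ kills every other constituent.** Suppose that $\pi\ne L$ is a constituent of $\widehat\Theta$ with $J_v\pi\neq0$. Proposition 4(i), Lemma 3(a) and Lemma 1 give, in every block,

$$J_z\pi=0\qquad(B<z\le A).\tag{6}$$

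Let $\gamma$ be any clan with the given signatures such that $\pi\le I(\gamma)$. Suppose that it has a pair in some block. Let $\{x<y\}$ be the pair of that block with largest $y$, and write $I(\gamma)=\delta_{x,y}\rtimes I_0$. We claim that Lemma 5 applies.

If not, some suffix $(z,\dots,-y)$ of $(y,\dots,-y)$ is a word of $\pi$. By (3) we have $z\ge x$, so (6) forces $z=x=B$. The block is active and $\pi\ne L$, so $y<A$. By (J3) and (3),

$$\pi\hookrightarrow B\times(B-1)\times\dots\times(-y)\rtimes\pi',\qquad \pi'\le J_{B,\dots,-y}\pi\le I_0 .$$

Since $J_v\pi\ne0$, the representation $\pi$ has a word $(u,y+1)$ with $u$ $y$-bounded: take the part of $v$ on this line, up to the letter $y+1$. By (J2), $\pi'$ has a word $(u',y+1)$ with $u'$ $y$-bounded. By Lemma 3(b) for $I_0$, the word $u'$ does not contain $y$. So (J1) gives $J_{y+1}\pi'\ne0$.

Hence $(B,\dots,-y,y+1)$ is a word of $\pi$. As $B\le y-1$, (J1) gives $J_{y+1}\pi\ne0$. This contradicts (6) and proves the claim.

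Applying Lemma 5 repeatedly, we reach a clan $\gamma$ without pairs. Then $\pi=I(\gamma)$ is elementary. In an active block its signs cannot alternate, since $|d|<n$. So two consecutive signs are equal, and (E3) contradicts (6).

**Step 3: conclusion.** We now have $\Theta=J_v\widehat\Theta=J_vL$, which is irreducible or zero. It is not zero, because for an active block $K\Theta$ is irreducible by induction.

### End of the proof of Theorem B

In view of Proposition 4(iii), it remains to show that on a given frame $\Theta$ determines its signatures. A block with $A>B$ is active exactly when $K\Theta\ne0$. In that case $K\Theta$ has the same signatures on a smaller frame. We may therefore assume that no block is active. Then $\Theta$ is elementary, and determines its signs. ∎

### Proof of Theorem A

The first assertion follows from Theorem B. Fix a block with $A>B$, and divide the summands $\Theta$ of $\pi([B,A]^{\epsilon_0})$ according to whether this block is active.

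By Proposition 4, $K$ maps the summands in which it is active bijectively onto the summands of $\pi([B+1,A-1]^{\epsilon_0})$. By Lemma 1, each satisfies

$$\Theta=\operatorname{soc}(\delta_{B,A}\rtimes K\Theta).$$

Together they form the first term in Theorem A.

In the other summands, the block has no pairs and carries alternating signs with product $\epsilon_0$. Splitting it into singletons with these signs does not change (2). By Proposition 4(iii), these summands form the second term. ∎

Iterating the socle formula gives the explicit description in [M3, §4.2]. With $l=\min(p,q)$ in each block, one starts from alternating signs on $[B+l,A-l]$ and takes successive socles with $\delta_{B+l-1,A-l+1},\dots,\delta_{B,A}$.

## Appendix. The properties of elementary representations

We deduce the facts about elementary representations listed in §2 from three published results.

**(P1) Discrete series** ([M1], [MT], [T2]). Let all orientations be $+$. Different signs give different discrete series $\sigma$. If $y\in\Lambda_\rho$ is not a position, $\langle y,\dots,-y\rangle\rtimes\sigma$ has length two. Let $x\ge1$ be a position.

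* If $x-1$ is not a position, then $\sigma\hookrightarrow x\rtimes\sigma'$, where $\sigma'$ is obtained by moving $x$ to $x-1$.
* If $x-1$ is a position, then $J_x\sigma\ne0$ exactly when the two signs agree. The representations $\sigma_\pm$ are the two irreducible subrepresentations of $\langle x,\dots,1-x\rangle\rtimes\sigma_0$.

**(P2) The inductive construction** ([M2, §2]; see [X, §6]). Suppose that an elementary $\sigma$ has a non-empty word on a given line. Then it has a position $s>0$, of orientation $\zeta$ say, with two properties.

* The only letter with $|z|\le s$ and $J_z\sigma\ne0$ is $z=\zeta s$.
* $\sigma$ embeds in $\langle\zeta s\rangle\rtimes\sigma'$ or in $\langle\zeta s,\dots,-\zeta(s-1)\rangle\rtimes\sigma'$. Here $\sigma'$ is elementary, does not have the position $s$, and agrees with $\sigma$ above $s$.

**(P3) Partial Aubert duality** ([M2]; see [X, §6]). Fix a line and $a\in\Lambda_\rho$. Let $\mathsf S$ be the antipode of Zelevinsky's Hopf algebra. Put $\iota_a\pi=\sum\mathsf S(\tau)\rtimes\pi'$, summed over the terms $\tau\otimes\pi'$ of the total Jacquet module $\mu^*(\pi)$ in which $\tau$ is supported on the letters $|z|\le a$. This is Mœglin's alternating sum over parabolic subgroups. Up to sign, $\iota_a$ acts on elementary representations by reversing the orientations of the positions $\le a$.

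By (P1) and (P3), different signs give different elementary representations, and the cuspidal support does not depend on the orientations.

*Proof of (E1).* Use (P2), (J2) and induction on the rank. If $y<s$, there is no non-empty $y$-bounded word. If $y>s$, every letter $\pm y$ comes from $\sigma'$. If $y=s$, then $\sigma'$ supplies no such letter and the segment supplies at most one. That one is the first letter of the word, which is $\zeta s$. ∎

*Proof of (E2) and (E3).* For discrete series, (E2) follows from (P1), (E1) and Lemma 1. For (E3), (P1) and (J2) give $J_x\sigma_++J_x\sigma_-\le\delta_{x-1,x-1}\rtimes\sigma_0$. Both terms on the left are non-zero and the right side has length two, so equality holds.

To change orientations we use the following identities, where $\delta=\langle\pm u,\dots,\mp u\rangle$:

$$J_z\iota_a=\begin{cases}-\iota_aJ_{-z}&|z|\le a,\\ \iota_aJ_z&|z|>a+1,\end{cases}\qquad \iota_a(\delta\rtimes\pi)=\begin{cases}\mathsf S(\delta)\rtimes\iota_a\pi&u\le a,\\ \delta\rtimes\iota_a\pi&u>a.\end{cases}\tag{7}$$

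Letters and segments on other lines fall under the second cases. Recall that $\mathsf S$ reverses a segment, up to sign.

To check (7), let $l_z$ and $r_z$ be the left and right analogues of $J_z$ for general linear groups. They satisfy $l_z\mathsf S=-\mathsf Sr_z$ and $r_z\mathsf S=-\mathsf Sl_z$. Hence

$$J_z\iota_a\pi=\sum\bigl(-\mathsf S(r_z\tau)\rtimes\pi'-\mathsf S(l_{-z}\tau)\rtimes\pi'+\mathsf S(\tau)\rtimes J_z\pi'\bigr).$$

If $|z|\le a$, transitivity of Jacquet modules shows that the first and third sums cancel, and that the second is $-\iota_aJ_{-z}\pi$. If $|z|>a+1$, only the third remains. It equals $\iota_aJ_z\pi$, because $z$ is adjacent to no letter of $\tau$.

For the second identity use Tadić's formula

$$\mu^*(\delta\rtimes\pi)=\sum(\delta_1\times\delta_3^\vee\times\tau)\otimes(\delta_2\rtimes\pi'),$$

where $\sum\delta_1\otimes\delta_2\otimes\delta_3$ is the iterated coproduct of $\delta$. If $u\le a$, the antipode relation gives $\sum\mathsf S(\delta_1)\times\delta_2\times\mathsf S(\delta_3^\vee)=\mathsf S(\delta^\vee)=\mathsf S(\delta)$. If $u>a$, only $\delta_1=\delta_3=1$ contributes. This proves (7).

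In (E2) and (E3), the points $x-1$ and $x$ carry the same orientation $\zeta$. So the given orientations are obtained from the all-plus ones, and conversely, by a product $\iota$ of operators $\iota_a$ in which $a\ne x-1$ on this line. By (7),

$$J_{\zeta x}\iota=\pm\iota J_x,\qquad J_x\iota=\pm\iota J_{\zeta x}.$$

This transfers (E2), as well as the vanishing and non-vanishing in (E3). With the second identity in (7), it also gives

$$\pm J_{\zeta x}\sigma_+\pm J_{\zeta x}\sigma_-=\delta_{x-1,x-1}\rtimes\sigma_0.$$

Both $J_{\zeta x}\sigma_\pm$ are irreducible by (E1) and Lemma 1. The right side is a non-zero representation, so both signs are $+$. ∎
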